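\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\imag}{\mathsf{Im}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\Fuk}{\mathsf{Fuk}}
\newcommand{\Muk}{\mathsf{Muk}}
\newcommand{\hres}{\mathsf{hres}}
\newcommand{\nabu}{\nabla_{u\partial_u}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

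\title[Categorical primitive forms in the semi-simple case]{A short proof of the classification of categorical primitive forms in the semi-simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amorim and Tu classified the primitive forms of a saturated Calabi--Yau $A_\infty$-category with semi-simple Hochschild cohomology by grading operators on its Hochschild homology. We give a short proof of this classification. The chain-level homotopies of the original argument are replaced by two coefficients of the flatness equation on the versal deformation. We also obtain their application to genus zero Gromov--Witten invariants without appealing to the Dubrovin--Teleman reconstruction theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From categories to Frobenius manifolds}
Kontsevich~\cite{Kon} predicted that the curve counts of mirror symmetry can be read off from an $A_\infty$-category. In genus zero, this asks for a way to turn a saturated Calabi--Yau (CY) category $\CC$ into a Frobenius manifold. The construction has two steps.

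The first produces a variation of semi-infinite Hodge structures (VSHS) in the sense of Barannikov~\cite{Bar}. This VSHS, denoted $\mV^\CC$, is the negative cyclic homology of the versal deformation of $\CC$. Its connection and pairing come from work of Getzler~\cite{Get}, Katzarkov--Kontsevich--Pantev~\cite{KKP}, Shklyarov~\cite{Shk, Shk2} and Sheridan~\cite{She}. The second step is the choice of a primitive form in $\mV^\CC$, a notion due to Saito~\cite{Sai} and adapted to categories in~\cite{CLT}.

\subsection{The semi-simple case}
Amorim and Tu~\cite{AT} described the possible choices in the following two theorems. Here $\omega\in HH_\bullet(\CC)$ is the class of the CY structure.

\begin{thm}\label{thm:main}
Let $\CC$ be a saturated CY $A_\infty$-category whose Hodge-to-de-Rham spectral sequence degenerates. The following sets are in natural bijection:
\begin{itemize}
\item[(1)] primitive forms $\zeta\in\mV^\CC$ with $\zeta|_{t=0,u=0}=\omega$ (Definition~\ref{defi:primitive});
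\item[(2)] $\omega$-compatible good splittings of the Hodge filtration (Definition~\ref{defi:splitting}).
\end{itemize}
\end{thm}

\begin{thm}\label{thm:main2}
Let $\CC$ be a saturated CY $A_\infty$-category with $HH^\bullet(\CC)$ semi-simple. Then its Hodge-to-de-Rham spectral sequence degenerates, and the sets (1) and (2) are in natural bijection with the set of
\begin{itemize}
\item[(3)] grading operators on $HH_\bullet(\CC)$ (Definition~\ref{defi:grading}).
\end{itemize}
\end{thm}

Primitive forms are understood here to satisfy Saito's unit axiom. The definition in~\cite{AT} does not list this axiom, but the proof there uses it, and the bijection fails without it (Example~\ref{ex:unit}). Theorem~\ref{thm:bijection2} gives the classification both with and without the axiom.

The difficulty in Theorem~\ref{thm:main2} is to show that the diagonal blocks of the residue of the $u$-connection vanish. In~\cite{AT} this is done on Hochschild chains. One chooses a primitive of a certain cocycle, builds from it operators on chains and on cochains, and studies them with the Cartan and Daletskii--Gelfand--Tsygan homotopy formulas and several further explicit homotopies. The later papers known to us, such as~\cite{Hug, Azu}, quote the outcome from~\cite{AT}.

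Our observation is that the versal deformation already forces this vanishing. The $u$-connection commutes with Getzler's connection, and two coefficients of this identity suffice (Proposition~\ref{prop:residue}). For semi-simple Frobenius manifolds the corresponding vanishing is known, see Dubrovin~\cite{Dub} and Teleman~\cite[Section 8]{Tel}. The point is that it needs only the VSHS, so it is available before any primitive form is known to exist. A single recursion, of the kind that defines the $R$-matrix in~\cite{Giv, Tel, AT}, then constructs all good splittings. Its uniqueness gives the Lagrangian condition. The results of the two appendices of~\cite{AT} that we need follow in a few lines from the properties of Getzler's connection.

For Theorem~\ref{thm:main} we keep the construction of~\cite{Sai, Bar, LLS, AT} and shorten the verification. The proofs of both theorems quote only the facts that go into defining $\mV^\CC$, which are listed in Section~\ref{sec:hoch}. No result of~\cite{AT} is assumed.

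\subsection{Application to Fukaya categories}
Amorim and Tu applied their classification to the closed-open map $\CO$ of a compact symplectic manifold $M$ of dimension $2n$.

\begin{thm}\label{thm:fukaya}
Suppose that $M$ satisfies Assumption~\ref{ass:co} and that $HH^\bullet(\Fuk(M))$ is semi-simple. Then $\CO$ transports $\frac12(\deg-n)$ to a grading operator $\mu^\CO$ on $HH_\bullet(\Fuk(M))$. The Frobenius manifold of the corresponding primitive form is isomorphic to the big quantum cohomology of $M$.
\end{thm}

The proof in~\cite{AT} uses the reconstruction theorem of~\cite{Dub, Tel}. Hugtenburg~\cite{Hug} gave a proof that avoids it, conditional on a conjecture about the cyclic open-closed map. We identify the two VSHS's directly, by putting both in the same normal form.

\subsection{Organization of the paper}
Section~\ref{sec:hoch} sets up the VSHS. Section~\ref{sec:splitting} matches the sets (2) and (3), and Section~\ref{sec:primitive} matches (1) and (2). Theorem~\ref{thm:fukaya} is proved in Section~\ref{sec:fukaya}.

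\subsection{Conventions and notations}
The ground field $\K$ has characteristic zero. Everything is $\Z/2\Z$-graded, and $|a|'=|a|+1$. If $HH^\bullet(\CC)$ has odd classes, some deformation parameters are odd. Splittings and primitive forms are then taken to be homogeneous, and Koszul signs are understood. This does not occur in the semi-simple case.

\section{Hochschild invariants and the VSHS}\label{sec:hoch}

\subsection{Hochschild (co)homology}
As in~\cite{AT}, a saturated CY category is presented as a finite direct sum $\CC=\bigoplus_j A_j$. Each $A_j$ is a smooth, finite-dimensional, strictly unital $A_\infty$-algebra with curvature $\m_0=\lambda_j\bone_j$ and a cyclic pairing $\langle-,-\rangle$ of parity $d$. We use reduced Hochschild complexes, with differential $b$ and Connes operator $B$ on chains. The operator $\ell$ multiplies a chain $\alpha=\alpha_0|\alpha_1|\cdots|\alpha_p$ by its length $p$.

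The ring $HH^\bullet(\CC)$ is graded commutative. It acts on $H:=HH_\bullet(\CC)$ by the cap product~\cite{Get}
\begin{equation}\label{eq:cap}
\varphi\cap\alpha=\sum\pm\,\m_*\big(\alpha_{j+1},\ldots,\varphi(\ldots),\ldots,\alpha_p,\alpha_0,\ldots,\alpha_i\big)|\alpha_{i+1}|\cdots|\alpha_j .
\end{equation}
The space $H$ is finite-dimensional and its Mukai pairing is non-degenerate~\cite{Shk}. By~\cite[Proposition 5.22]{She} this pairing is given by
\begin{equation}\label{eq:mukai}
\langle\alpha,\beta\rangle_\Muk=\sum\pm\,\mathsf{tr}\big[c\mapsto \m_*(\ldots,\alpha_0,\ldots,\m_*(\ldots,c,\ldots,\beta_0,\ldots),\ldots)\big],
\end{equation}
where each entry of $\alpha$ and of $\beta$ occurs once in every term.

The cyclic pairing identifies the cochain complex with the dual of the chain complex. Hence the formula
\begin{equation}\label{eq:D}
\langle D\varphi,\alpha\rangle_\Muk=(-1)^{|\alpha_0|'(|\alpha_1|'+\cdots+|\alpha_p|')}\langle\varphi(\alpha_1,\ldots,\alpha_p),\alpha_0\rangle
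\end{equation}
defines an isomorphism $D:HH^\bullet(\CC)\to H$ of parity $d$. We put $\omega=D(\bone)$.

\subsection{Connections and pairing}
Consider a formal deformation of $\CC$ over $R=\K[[t_1,\ldots,t_m]]$, with operations $\m_k(t)$. Its $t$-adically completed negative cyclic homology carries the higher residue pairing $\langle-,-\rangle_\hres$. This is the extension of~\eqref{eq:mukai} that is linear in $u$ in the first argument and linear in $-u$ in the second. It also carries the connection
\[
\nabla_v=v-\frac{\iota\{v(\m)\}}{u}\quad(v\in\Der(R)),\qquad
\nabu=u\partial_u-\frac{\ell}{2}+\frac{\iota\{\m'\}}{2u}.
\]
Here $\m'=\prod_k(2-k)\m_k$, and $\iota\{\varphi\}$ is Getzler's operator. Modulo $u$, it is the cap product with $\varphi$ (with a sign if $\varphi$ is odd).

We use the following facts, in the setting of formal deformations of~\cite[Section 3]{CLT}. They are the facts by which $\mV^\CC$ is defined.
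\begin{itemize}
\item[(F1)] The connection $\nabla_v$ is flat~\cite{Get} and commutes with $\nabu$~\cite[Lemma 3.6]{CLT}.
\item[(F2)] For $v\in\Der(R)$ one has $v\langle x,y\rangle_\hres=\langle\nabla_vx,y\rangle_\hres+\langle x,\nabla_vy\rangle_\hres$~\cite{She}.
\item[(F3)] If the Hodge-to-de-Rham spectral sequence degenerates, there is a deformation $\mathfrak C$ whose Kodaira--Spencer map $\KS:\Der(R)\to HH^\bullet(\mathfrak C)$, $v\mapsto[v(\m)]$, is an isomorphism. The module $V=\mV^\CC:=HC^-_\bullet(\mathfrak C)$ is free of finite rank over $R[[u]]$, with $V/uV=HH_\bullet(\mathfrak C)$ and $V_0:=V/(t)V=HC^-_\bullet(\CC)$. See~\cite{KKP, CLT}.
\end{itemize}

The next lemma was proved for dg categories in~\cite{Shk2}, and by an explicit homotopy in~\cite[Appendix B]{AT}. We deduce it from (F2), using the description of $\nabu$ by rescaling from~\cite{KKP, CLT}.

\begin{lem}\label{lem:parallel}
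We have $u\partial_u\langle x,y\rangle_\hres=\langle\nabu x,y\rangle_\hres+\langle x,\nabu y\rangle_\hres$.
\end{lem}

\begin{proof}
Consider the family $q^{2-k}\m_k$ over $R[[q-1]]$. The operation $\m_k$ lowers length by $k-1$ and $B$ raises it by one. So the cyclic differential of this family is $q\cdot q^{\ell}(b+q^{-2}uB)q^{-\ell}$, and every cycle $x(u)$ extends to the cycle $\tilde x=q^\ell x(u/q^2)$. At $q=1$ we have
\[
\nabla_{\partial_q}\tilde x=\big(\ell-2u\partial_u-u^{-1}\iota\{\m'\}\big)x=-2\nabu x .
\]
For chains of lengths $p$ and $p'$, the arities of the two operations in~\eqref{eq:mukai} add up to $p+p'+4$. Rescaling thus multiplies their pairing by $q^{-p-p'}$, and so $\langle\tilde x,\tilde y\rangle_\hres(u)=\langle x,y\rangle_\hres(u/q^2)$. Differentiate at $q=1$ and apply (F2).
\end{proof}

Thus, in the situation of (F3), $V$ is a \emph{VSHS}. By this we mean a free $R[[u]]$-module of finite rank with two structures. One is a flat connection for which $u\nabla_v$ and $u\nabu$ preserve $V$. The other is a parallel sesquilinear pairing, non-degenerate modulo $u$.

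We write $C_v$ for the operator induced by $u\nabla_v$ on $V/uV$, and $\xi$ for the operator induced by $u\nabu$ on $V/(t,u)V$. In our case
\[
C_v=-\KS(v)\cap(-),\qquad \xi=\tfrac12[\m']\cap(-).
\]
The Euler vector field is $\Eu=\KS^{-1}(\frac12[\m'])$. It is chosen so that $N:=\nabu+\nabla_\Eu$ preserves $V$.

\begin{lem}\label{lem:free}
Assume that the spectral sequence degenerates. Then cap products are self-adjoint for the Mukai pairing, and $\varphi\cap\omega=D\varphi$, up to a sign if $\varphi$ is odd. In particular $H$ is a free $HH^\bullet(\CC)$-module with generator $\omega$.
\end{lem}

\begin{proof}
Multiply (F2) by $u$ and set $t=u=0$. This shows that each $C_v$ is self-adjoint on $H$, and by (F3) these are all the cap products. So, up to Koszul signs, $\langle\varphi\cap\omega,\alpha\rangle_\Muk=\langle\omega,\varphi\cap\alpha\rangle_\Muk$. By~\eqref{eq:D}, the right side is $\langle\bone,-\rangle$ applied to the length zero part of~\eqref{eq:cap}.

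Cyclicity and strict unitality give $\langle\bone,\m_k(\ldots)\rangle=0$ for $k\geq3$ and $\langle\bone,\m_2(a,a')\rangle=\langle a,a'\rangle$. The only surviving term is therefore $\m_2(\varphi(\alpha_1,\ldots,\alpha_p),\alpha_0)$, with the Koszul sign for moving $\alpha_0$ to the end. It gives the right side of~\eqref{eq:D}.
\end{proof}

\begin{lem}\label{lem:ss}
If $HH^\bullet(\CC)$ is semi-simple, then it is purely even, the spectral sequence degenerates, and $\xi$ acts on $HH_\bullet(A_j)$ as the scalar $\lambda_j$.
\end{lem}

\begin{proof}
An odd class generates an ideal of square zero, so it vanishes. By the isomorphism $D$, the space $H$ lies in one parity. The differentials of the spectral sequence are odd, so they vanish too.

For the last claim we repeat the argument of~\cite[Lemma 3.1]{AT}. The cocycle $\eta=\m'-2\m_0$ has no component of arity zero, so $\eta\cap(-)$ lowers length. It is therefore nilpotent on the finite-dimensional space $H$. Elements of a commutative semi-simple algebra act semi-simply, so $\eta\cap(-)=0$ and $\xi=\m_0\cap(-)$.
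\end{proof}

\section{Splittings of the Hodge filtration}\label{sec:splitting}

A \emph{section} is a $\K$-linear right inverse $s:H\to V_0$ of the projection $V_0\to V_0/uV_0=H$. We use the same letter for its $\K[[u]]$-linear extension $H[[u]]\cong V_0$. The symbol $\imag(s)$ always means $s(H)$.

\begin{defi}\label{defi:splitting}
A section $s$ is a \emph{good splitting} if it satisfies
\begin{itemize}
\item[] \textsf{(Lagrangian condition)} $\langle sx,sy\rangle_\hres=\langle x,y\rangle_\Muk$ for all $x,y\in H$;
\item[] \textsf{(Homogeneity)} $\nabu\imag(s)\subset\imag(s)+u^{-1}\imag(s)$.
\end{itemize}
It is \emph{$\omega$-compatible} if $(\nabu-r)s(\omega)\in u^{-1}\imag(s)$ for some $r\in\K$.
\end{defi}

For the rest of this section $HH^\bullet(\CC)$ is semi-simple. For $X\in\End(H)$, let $X^*$ be its Mukai adjoint, so that $\langle X^*x,y\rangle_\Muk=\langle x,Xy\rangle_\Muk$. Let $\overline X$ be its block diagonal part with respect to the eigenspaces of $\xi$, and put $X^\circ=X-\overline X$.

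We will use three properties of this decomposition. The map $X\mapsto\overline X$ kills commutators with $\xi$, and $\ad\,\xi$ is bijective on its kernel. It commutes with left and right multiplication by block diagonal operators. Finally, it commutes with taking adjoints, because $\xi^*=\xi$.

\begin{defi}\label{defi:grading}
A \emph{grading operator} is an element $\mu\in\End(H)$ such that $\mu^*=-\mu$, $\overline\mu=0$, and $\mu(\omega)=r\omega$ for some $r\in\K$.
\end{defi}

\subsection{The residue of the $u$-connection}
A section $\sigma$ determines series $A=\sum_{k\geq0}A_ku^k$ and $G=\id+\sum_{k\geq1}G_ku^k$ in $\End(H)[[u]]$ by
\[
\nabu\sigma(x)=\sigma\big(u^{-1}\xi x+Ax\big),\qquad
\langle\sigma x,\sigma y\rangle_\hres=\langle Gx,y\rangle_\Muk\qquad(x,y\in H).
\]
In these terms Lemma~\ref{lem:parallel} reads
\begin{equation}\label{eq:G}
u\partial_uG+u^{-1}[\xi,G]=G\,A(u)+A(-u)^*\,G .
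\end{equation}

\begin{prop}\label{prop:residue}
For every section $\sigma$ we have $\overline{A_0}=0$.
\end{prop}

\begin{proof}
Extend $\sigma$ to a trivialization of $V$ over $R[[u]]$, and let $\partial$ be one of the vector fields $\partial/\partial t_j$. Write
\[
\nabla_\partial=\partial+u^{-1}C+W+O(u),\qquad \nabu=u\partial_u+u^{-1}U+A_0+O(u),
\]
where the coefficients now depend on $t$. The coefficients of $u^{-2}$ and $u^{-1}$ in the identity $[\nabla_\partial,\nabu]=0$ are
\[
[C,U]=0,\qquad \partial U+C+[C,A_0]+[W,U]=0 .
\]
Apply $\partial$ to the first equation. Then set $t=0$ in both and take block diagonal parts. At $t=0$ we have $U=\xi$, and $C$ commutes with $\xi$. We obtain
\[
[C,\overline{\partial U}]=0,\qquad \overline{\partial U}+C+[C,\overline{A_0}]=0 .
\]
Hence $[C,[C,\overline{A_0}]]=0$. The operator $C=-\KS(\partial)\cap(-)$ is semi-simple, hence so is $\ad\,C$, and it follows that $[C,\overline{A_0}]=0$.

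Letting $\partial$ vary, we see that $\overline{A_0}$ is an endomorphism of the $HH^\bullet(\CC)$-module $H$. By Lemma~\ref{lem:free} it is a cap product, and so it is self-adjoint. On the other hand, the constant term of~\eqref{eq:G} is $[\xi,G_1]=A_0+A_0^*$, so $\overline{A_0}$ is skew-adjoint. Thus $\overline{A_0}=0$.
\end{proof}

\subsection{Grading operators and good splittings}

\begin{lem}\label{lem:recursion}
Let $A\in\End(H)[[u]]$ and $\mu\in\End(H)$ satisfy $\overline{A_0}=\overline\mu=0$. Then the equation
\begin{equation}\label{eq:S}
u\partial_uS+u^{-1}[\xi,S]=S\mu-AS
\end{equation}
has exactly one solution $S=\sum_{k\geq0}S_ku^k\in\End(H)[[u]]$ with $S_0=\id$.
\end{lem}

\begin{proof}
For $k\geq0$, the coefficient of $u^k$ in~\eqref{eq:S} is
\[
kS_k+[\xi,S_{k+1}]=S_k\mu-A_0S_k-\sum_{j=1}^kA_jS_{k-j}.
\]
The off-diagonal part of this equation determines $S_{k+1}^\circ$ from $S_0,\ldots,S_k$. Since $\overline{A_0}=\overline\mu=0$, its block diagonal part is
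\[
k\overline{S_k}=\overline{S_k^\circ\mu-A_0S_k^\circ}-\sum_{j=1}^k\overline{A_jS_{k-j}} .
\]
For $k=0$ this holds trivially. For $k\geq1$ it determines $\overline{S_k}$ from $S_k^\circ$ and $S_0,\ldots,S_{k-1}$. So the equations are solved uniquely in the order $S_1^\circ,\overline{S_1},S_2^\circ,\overline{S_2},\ldots$
\end{proof}

\begin{thm}\label{thm:bijection1}
The equation
\begin{equation}\label{eq:mu}
\nabu s(x)=u^{-1}s(\xi x)+s(\mu x),\qquad x\in H,
\end{equation}
defines a bijection between $\omega$-compatible good splittings $s$ and grading operators $\mu$.
\end{thm}

\begin{proof}
A section $s$ is homogeneous exactly when~\eqref{eq:mu} holds for some $\mu$. In that case $\overline\mu=0$, by Proposition~\ref{prop:residue} applied to $s$.

Conversely, let $\overline\mu=0$, and fix any section $\sigma$. Every section is $s=\sigma\circ S$ for a unique series $S$ with $S_0=\id$, and then~\eqref{eq:mu} becomes~\eqref{eq:S}. By Proposition~\ref{prop:residue} and Lemma~\ref{lem:recursion} there is exactly one solution. So~\eqref{eq:mu} is a bijection between homogeneous sections and operators with $\overline\mu=0$.

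Under this bijection, $\omega$-compatibility says that $\mu(\omega)=r\omega$. It remains to match the Lagrangian condition $G=\id$ with $\mu^*=-\mu$. For the section $s$, Equation~\eqref{eq:G} is~\eqref{eq:S} with $A=-\mu^*$. By Lemma~\ref{lem:recursion}, $G$ is its only solution with constant term $\id$. Hence $G=\id$ if and only if $\id$ is a solution, that is, if and only if $\mu+\mu^*=0$.
\end{proof}

The choice $\mu=0$ gives the semi-simple splitting of~\cite[Corollary 3.8]{AT}.

\section{Categorical primitive forms}\label{sec:primitive}

In this section we assume only that the spectral sequence degenerates.

\subsection{Primitive forms and good splittings}

\begin{defi}\label{defi:primitive}
An element $\zeta\in V$ is a \emph{primitive form} if it satisfies the following conditions, where $v_1,v_2,v_3$ range over $\Der(R)$.
\begin{itemize}
\item[P0.] (Unit) $\zeta=u\nabla_v\zeta$ for some $v\in\Der(R)$.
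\item[P1.] (Primitivity) The map $\Der(R)\to V/uV$, $v\mapsto C_v\zeta$, is an isomorphism.
\item[P2.] (Orthogonality) $\langle u\nabla_{v_1}\zeta,u\nabla_{v_2}\zeta\rangle_\hres\in R$.
\item[P3.] (Holonomicity) $\langle u\nabla_{v_1}u\nabla_{v_2}\zeta,u\nabla_{v_3}\zeta\rangle_\hres\in R+uR$.
\item[P4.] (Homogeneity) $N\zeta=r\zeta$ for some $r\in\K$.
\end{itemize}
\end{defi}

Conditions P1--P4 are those of~\cite[Definition 4.1]{AT}. Condition P0 is part of the definition in singularity theory, see for instance~\cite[Definition 2.37]{ShiTak}. It enters the proof of~\cite[Theorem 4.2]{AT} when $\zeta|_{t=0}$ is identified with $s(\omega)$.

\begin{thm}\label{thm:bijection2}
The following sets are in natural bijection:
\begin{itemize}
\item[(a)] elements $\zeta\in V$ that satisfy P1--P4 and $\zeta|_{t=0,u=0}=\omega$;
\item[(b)] pairs $(s,z)$, where $s$ is a good splitting and $z\in V_0$ is a lift of $\omega$ such that $(\nabu-r)z\in u^{-1}\imag(s)$ for some $r\in\K$.
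\end{itemize}
It is given by $z=\zeta|_{t=0}$ and $\imag(s)=\{u\nabla_v\zeta|_{t=0}:v\in\Der(R)\}$. Moreover, $\zeta$ satisfies P0 if and only if $z=s(\omega)$.
\end{thm}

\begin{proof}
Put $P=V_0[u^{-1}]$. A flat connection on a formal disc is trivial, so flat sections identify $\varprojlim_k(V/(t)^kV)[u^{-1}]$ with $P[[t]]$. Under this identification $\nabla_v$ becomes $v$, while $\nabu$ and the pairing act coefficientwise. We regard $V$ as a submodule of $P[[t]]$.

For a section $s$, let $L=\bigoplus_{k\geq1}u^{-k}\imag(s)$. Then $P=V_0\oplus L$, and induction on the order in $t$ gives
\begin{equation}\label{eq:birkhoff}
P[[t]]=V\oplus L[[t]].
\end{equation}

\smallskip
\textbf{Step 1: from $(s,z)$ to $\zeta$.} By~\eqref{eq:birkhoff} there is a unique element
\begin{equation}\label{eq:zeta}
\zeta\in V\cap\big(z+L[[t]]\big),
\end{equation}
and $\zeta|_{t=0}=z$. Condition P1 follows from Lemma~\ref{lem:free} and Nakayama's lemma. Differentiating~\eqref{eq:zeta} gives
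\[
u\nabla_{v}\zeta\in V\cap uL[[t]],\qquad u\nabla_{v_1}u\nabla_{v_2}\zeta\in V\cap u^2L[[t]].
\]
The pairing on $V$ involves no negative powers of $u$. By the Lagrangian condition, the pairing on $uL[[t]]$ involves no positive powers. This proves P2 and P3.

The operator $N$ preserves $V$, and it preserves $L[[t]]$ because $s$ is homogeneous. Also $(N-r)z=(\nabu-r)z\in L$. Hence $(N-r)\zeta\in V\cap L[[t]]=0$, which is P4.

The elements $u\nabla_v\zeta|_{t=0}$ lie in $V_0\cap uL=\imag(s)$, and they span it by P1. So $\zeta$ determines $(s,z)$ by the stated formulas.

\smallskip
\textbf{Step 2: every $\zeta$ arises in this way.} Let $\zeta$ belong to (a), and put $F=\{u\nabla_v\zeta:v\in\Der(R)\}$. By P1, each element of $V$ is uniquely a power series in $u$ with coefficients in $F$. By P2, the pairing on $F$ is $R$-valued, and hence perfect. Condition P3 therefore says that
\begin{equation}\label{eq:F}
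\nabla_vF\subset F+u^{-1}F .
\end{equation}
Flatness and P4 give $Nu\nabla_v\zeta=u\nabla_{(1+r)v+[\Eu,v]}\zeta$, so $NF\subset F$. Since $\nabu=N-\nabla_\Eu$, we obtain
\[
\nabu F\subset F+u^{-1}F,\qquad(\nabu-r)\zeta=-\nabla_\Eu\zeta\in u^{-1}F .
\]
Let $s$ be the section with image $F|_{t=0}$, and let $z=\zeta|_{t=0}$. By P2 and these two relations, $(s,z)$ belongs to (b).

The module $\bigoplus_{k\geq1}u^{-k}F$ contains every $\nabla_v\zeta$, is stable under $\nabla_v$ by~\eqref{eq:F}, and restricts to $L$ at $t=0$. So all Taylor coefficients of $\zeta$ of positive order lie in $L$. This is~\eqref{eq:zeta}.

\smallskip
\textbf{Step 3: the unit axiom.} If P0 holds, then $z\in\imag(s)$, so $z=s(\omega)$. Conversely, if $z=s(\omega)$, then $\zeta\in uL[[t]]$. By P1 there is a vector field $v$ with $\zeta-u\nabla_v\zeta\in uV$. This difference also lies in $uL[[t]]$, so it vanishes by~\eqref{eq:birkhoff}.
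\end{proof}

The pairs in (b) with $z=s(\omega)$ are exactly the $\omega$-compatible good splittings. This proves Theorem~\ref{thm:main}. Together with Lemma~\ref{lem:ss} and Theorem~\ref{thm:bijection1}, it proves Theorem~\ref{thm:main2}.

\begin{ex}\label{ex:unit}
Let $\CC=\K$, with curvature $\bone$ and versal deformation $\m_0=(1-t)\bone$. Then $V=\K[[t,u]]\,\omega$, and
\[
\nabla_{\partial_t}=\partial_t+u^{-1},\qquad N=u\partial_u+(t-1)\partial_t .
\]
The only grading operator is $0$, and its primitive form is $\omega$. The element $\zeta=(1-t+u)\omega$ also restricts to $\omega$ at $t=u=0$, and
\[
u\nabla_{\partial_t}\zeta=(1-t)\omega,\qquad(u\nabla_{\partial_t})^2\zeta=(1-t-u)\omega,\qquad N\zeta=\zeta .
\]
So $\zeta$ satisfies P1--P4. Theorems~\ref{thm:main} and~\ref{thm:main2} would therefore be false without P0.
\end{ex}

\subsection{Frobenius manifolds}
A primitive form $\zeta$ makes the base into a formal Frobenius manifold $\mathcal M_\zeta$~\cite{SaiTak}. Its Euler field is $\Eu$, and its metric and product are defined by
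\[
g(v,w)=\langle u\nabla_v\zeta,u\nabla_w\zeta\rangle_\hres,\qquad C_{v\circ w}=-C_vC_w .
\]
The product in~\cite{AT} has the opposite sign. With the sign used here, $\KS$ is a ring isomorphism, so that $\Eu|_{t=0}$ corresponds to $c_1(M)$ rather than $-c_1(M)$ in the next section.

\section{Application to Fukaya categories}\label{sec:fukaya}

\subsection{A normal form}
The following is the formal diagonalization of a semi-simple connection, familiar from Frobenius manifolds~\cite{Dub, Giv}. A related decomposition, by the eigenvalues of $\xi$, is proved in~\cite{HYZZ}. We include a proof, in which the eigenvalues of $\xi$ may coincide.

\begin{prop}\label{prop:normal}
Let $V$ be a VSHS over $R=\K[[t_1,\ldots,t_m]]$, and let $h_1,\ldots,h_m$ be a basis of $V/(t,u)V$ with $\xi h_i=\lambda_ih_i$. Suppose that $v\mapsto C_v$ identifies the tangent space at the origin with the diagonal matrices in this basis. Then there are coordinates $x_1,\ldots,x_m$ centered at the origin, and a basis $f_i$ of $V$ lifting $h_i$, such that
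\[
\nabla f_i=d\Big(\frac{x_i-\lambda_i}{u}\Big)f_i,\qquad\langle f_i,f_j\rangle=\langle h_i,h_j\rangle\in\K .
\]
\end{prop}

\begin{proof}
Choose a constant vector field $\partial$ such that $C_\partial$ has distinct eigenvalues at the origin, and put $\Delta=u\nabla_\partial$. Give each $t_j$ weight $1$ and $u$ weight $2$, and let $I_k\subset R[[u]]$ be the ideal of series of weight at least $k$.

For $a\in I_k$ we have $[\Delta,a]=u\,\partial a\in I_{k+1}$. So $\Delta$ preserves $I_kV$ and acts on $I_kV/I_{k+1}V$ through $C_\partial|_{t=0}$. The generalized eigenspaces of $\Delta$ on the finite-dimensional spaces $V/I_kV$ therefore give, in the limit, a decomposition $V=V_1\oplus\cdots\oplus V_m$.

The operators $a\in R[[u]]$, $u\nabla_{\partial/\partial t_j}$ and $u\nabu$ act on each $V/I_kV$. Each is killed there by a power of $\ad\,\Delta$, since
\[
(\ad\,\Delta)^pa=u^p\partial^pa,\qquad[\Delta,u\nabla_{\partial/\partial t_j}]=0,\qquad[\Delta,u\nabu]=-u\Delta .
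\]
Hence they preserve every $V_i$. So $V_i$ is a free $R[[u]]$-module of rank one, with a generator $f_i$ lifting $h_i$, and $\nabla f_i=\theta_if_i$ for a closed one-form $\theta_i$.

The bounds on the poles of $\nabla$ give
\[
\theta_i=d\Big(\frac{x_i-\lambda_i}{u}+\psi_i\Big)+r_i\frac{du}{u},\qquad x_i\in(t)R,\quad\psi_i\in I_1,\quad r_i\in\K .
\]
Replacing $f_i$ by $e^{-\psi_i}f_i$ removes $\psi_i$. At the origin $dx_i(v)$ is the $i$-th eigenvalue of $C_v$, so the $x_i$ are coordinates.

Put $g_{ij}=\langle f_i,f_j\rangle$. For $i\neq j$, the pairing being parallel gives $u\,\partial g_{ij}/\partial x_i=g_{ij}$, so $g_{ij}=0$. By non-degeneracy $g_{ii}$ is then a unit. It satisfies $dg_{ii}=2r_ig_{ii}\,du/u$, which forces $r_i=0$ and $g_{ii}\in\K$.
\end{proof}

\subsection{The closed-open map}
Now let $\K$ be the Novikov field, which is algebraically closed. The hypotheses of~\cite{AT} are the following.

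\begin{ass}\label{ass:co}
The category $\Fuk(M)$ is saturated, unital and CY. The map $\CO:QH^\bullet(M)\to HH^\bullet(\Fuk(M))$ is a ring isomorphism, it sends $c_1(M)$ to $\frac12[\m']$, and $D\circ\CO$ takes the Poincar\'e pairing to the Mukai pairing.
\end{ass}

\begin{proof}[Proof of Theorem~\ref{thm:fukaya}]
The ring $QH^\bullet(M)$ is semi-simple, hence even. Let $\tau_a$ be the coordinates dual to a homogeneous basis $\phi_a$, let $\star_\tau$ be the big quantum product, and put
\[
\mu=\tfrac12(\deg-n),\qquad E=c_1(M)+\sum_a\big(1-\tfrac12\deg\phi_a\big)\tau_a\phi_a .
\]
The module $V^Q=QH^\bullet(M)[[\tau,u]]$ is a VSHS for the Poincar\'e pairing and Dubrovin's connection~\cite{Dub}
\[
\nabla_{\partial/\partial\tau_a}=\frac{\partial}{\partial\tau_a}-u^{-1}\phi_a\star_\tau,\qquad\nabu=u\partial_u+u^{-1}E\star_\tau+\mu .
\]
Its Euler field is $E$. Since $u\nabla_{\partial/\partial\tau_a}\bone=-\phi_a$, the constant section $\bone$ is a primitive form, and its Frobenius manifold is the big quantum cohomology. Its splitting is the constant one, which satisfies~\eqref{eq:mu} with the operator $\mu$.

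By Lemma~\ref{lem:free}, the isometry $\Phi_0=D\circ\CO$ is given by $\Phi_0(a)=\CO(a)\cap\omega$. So it intertwines $a\star_0(-)$ with $\CO(a)\cap(-)$, and in particular $c_1(M)\star_0(-)$ with $\xi$.

Apply Proposition~\ref{prop:normal} to $V^Q$ with the basis of primitive idempotents, and to $\mV^{\Fuk(M)}$ with the image of this basis under $\Phi_0$. The numbers $\lambda_i$ and $\langle h_i,h_j\rangle$ are the same on both sides. Matching the $x_i$ and the $f_i$ therefore extends $\Phi_0$ to an isomorphism of VSHS's $\Phi:V^Q\to\mV^{\Fuk(M)}$. It preserves the Euler fields, since these are characterized by $NV\subset V$.

Thus $\Phi(\bone)$ is a primitive form extending $\omega$, and its splitting satisfies~\eqref{eq:mu} with the operator $\mu^\CO=\Phi_0\mu\Phi_0^{-1}$. By Theorems~\ref{thm:bijection1} and~\ref{thm:bijection2}, $\mu^\CO$ is a grading operator and $\Phi(\bone)$ is the corresponding primitive form. The map $\Phi$ identifies $\mathcal M_{\Phi(\bone)}$ with the big quantum cohomology of $M$.
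\end{proof}

\end{document}
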